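\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uphi}{\underline{\phi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The optimal phase range for geodesics]{The optimal phase range for geodesics in the space of almost calibrated $(1,1)$ forms}
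\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be the space of almost calibrated $(1,1)$ forms in a class of lifted phase $\hat\theta$ on a compact K\"ahler manifold of dimension $n\geq2$. For hypercritical $\hat\theta$, Chu-Collins-Lee showed that $\cH$ has $C^{1,1}$ geodesics which compute the Riemannian distance. We prove that each of these two properties holds if and only if $|\hat\theta|\geq(n-1)\frac\pi2$. At all other phases, on every manifold and in every class with $\cH\neq\emptyset$, there are pairs of points with no $W^{2,n+1}$ geodesic and no classical $\epsilon$-geodesics for small $\epsilon$. Any weak geodesic between them starts with speed strictly less than their distance and ends with speed strictly greater.
\end{abstract}
\maketitle

\section{Introduction}

Fix a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n\geq2$ and a closed real $(1,1)$ form $\alpha$. Suppose that $\int_X(\omega+\mn\alpha)^n$ is non-zero, with argument $\hat\theta$. For a real function $\phi$ put
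\[
\alpha_\phi=\alpha+\mn\de\dbar\phi,\qquad
\mu_\phi=\Re\left(e^{-\mn\hat\theta}(\omega+\mn\alpha_\phi)^n\right).
\]
The deformed Hermitian-Yang-Mills (dHYM) equation asks for the corresponding imaginary part to vanish. Collins-Yau \cite{CY} proposed to study it through the geometry of the following space.

\begin{definition}
The space of \emph{almost calibrated} potentials is $\cH=\{\phi\in C^\infty(X):\mu_\phi>0\}$, with Riemannian metric $\|\psi\|_\phi^2=\int_X\psi^2\mu_\phi$. We write $d(\phi_0,\phi_1)$ for the infimum of the lengths of smooth paths from $\phi_0$ to $\phi_1$.
\end{definition}

We always assume $\cH\neq\emptyset$. Then $\hat\theta$ has a canonical lift to $(-n\frac\pi2,n\frac\pi2)$, and the class is called \emph{hypercritical} if $\hat\theta>(n-1)\frac\pi2$. In that case Collins-Yau joined any two points of $\cH$ by smooth $\epsilon$-geodesics, which converge to a weak geodesic with bounded complex Hessian. Chu-Collins-Lee \cite{CCL} proved that this geodesic is $C^{1,1}$ and that its speed equals $d(\phi_0,\phi_1)$. They deduced that $d$ is a metric with ${\rm CAT}(0)$ completion. Since the dHYM equation itself is well behaved in the larger supercritical range $\hat\theta>(n-2)\frac\pi2$ \cite{CJY}, one may ask how far the hypothesis can be weakened.

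By a \emph{weak geodesic} we mean a continuous viscosity solution of the geodesic equation on $X\times[0,1]$; see Definition~\ref{def:weak}. Its end velocities
\[
v_0=\limsup_{t\downarrow0}\frac{\phi(t)-\phi_0}{t},\qquad
v_1=\liminf_{t\uparrow1}\frac{\phi_1-\phi(t)}{1-t}
\]
are always bounded functions on $X$. Our main result gives the exact range of phases, for each individual manifold and class.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $|\hat\theta|\geq(n-1)\frac\pi2$.
\item[(ii)] Any two points of $\cH$ are joined by a $C^{1,1}$ weak geodesic.
\item[(iii)] Any two points in the same component of $\cH$ are joined by a weak geodesic of class $W^{2,n+1}$.
\item[(iv)] Any two points $\phi_0,\phi_1$ in the same component of $\cH$ are joined by a weak geodesic with $\|v_0\|_{\phi_0}=d(\phi_0,\phi_1)$.
\end{enumerate}
\end{theorem}

The principal new point is the necessity of (i). It comes from the failure of a conservation law. Let $\cC$ be a primitive of the exact $1$-form $\psi\mapsto\int_X\psi\mu_\phi$. This functional is affine along smooth geodesics.

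\begin{theorem}\label{thm:fail}
Suppose $|\hat\theta|<(n-1)\frac\pi2$, and let $\varphi\in\cH$. There are $\phi_0,\phi_1$ in the component of $\varphi$, arbitrarily $C^1$ close to $\varphi$ and equal to it outside any given ball, with the following properties.
\begin{enumerate}
\item[(a)] Every weak geodesic from $\phi_0$ to $\phi_1$ satisfies
\[
\int_Xv_0\,\mu_{\phi_0}<\cC(\phi_1)-\cC(\phi_0)<\int_Xv_1\,\mu_{\phi_1}.
\]
\item[(b)] For any constant $c$, no weak geodesic from $\phi_0$ to $\phi_1+c$ lies in $W^{2,n+1}$. For all small $\epsilon>0$ there is no $C^2$ $\epsilon$-geodesic between these points.
\item[(c)] For all large $c$, every weak geodesic from $\phi_0$ to $\phi_1+c$ satisfies
\[
\|v_0\|_{\phi_0}<d(\phi_0,\phi_1+c)<\|v_1\|_{\phi_1+c}.
\]
\end{enumerate}
\end{theorem}

A geodesic with bounded complex Hessian lies in every $W^{2,p}$, $p<\infty$. So the theorem of \cite{CY} and the distance formula and regularity theorem of \cite{CCL} all fail in every class with $|\hat\theta|<(n-1)\frac\pi2$. This includes supercritical classes that contain a dHYM solution. In the other direction, the geodesic and metric theory extends to the borderline phase.

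\begin{theorem}\label{thm:pos}
Suppose $|\hat\theta|\geq(n-1)\frac\pi2$. Any $\phi_0,\phi_1\in\cH$ are joined by a unique weak geodesic. It is $C^{1,1}$, and $d(\phi_0,\phi_1)=\|v_0\|_{\phi_0}=\|v_1\|_{\phi_1}$. Moreover $d$ is a metric, it is $C^1$ off the diagonal, and the completion of $(\cH,d)$ is a ${\rm CAT}(0)$ space.
\end{theorem}

We do not decide whether $d$ is non-degenerate, or has ${\rm CAT}(0)$ completion, when $|\hat\theta|<(n-1)\frac\pi2$. Theorem~\ref{thm:fail} shows that weak geodesics do not compute $d$ there, so these questions need a different method.

Several earlier works are close to Theorem~\ref{thm:pos}. For strict inequality it is the result of \cite{CY,CCL}. At the borderline phase with $n=2$, $\cH$ is Donaldson's space of volume forms, treated in \cite{CH,Chu}. Ghosh-Jin-Wang-Xu \cite{GJWX} recently constructed weak geodesics and the path distance for generalised complex Hessian equations, and Jin \cite{Jin} obtained $C^{1,1}$ geodesics for the $k$-Hessian equation. Both papers use the partial Legendre transform as we do in Section~\ref{sec:C11}; see also \cite{DR,PR}. Theorem~\ref{thm:pos} therefore overlaps with their work, and we claim no priority for that method. We give a full proof because Theorem~\ref{thm:main} needs all of it for this particular operator. Chen-Ghosh-Nie \cite{CGN} treat the supercritical dHYM equation using geodesics in a different, convex, space of potentials. Theorem~\ref{thm:fail} shows that $\cH$ could not have been used instead.

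As for Theorem~\ref{thm:fail}, singular solutions of the real subcritical special Lagrangian equation on Euclidean domains were found in \cite{NV,WY,MS}. Those of Mooney-Savin \cite{MS} have non-minimal gradient graphs, a phenomenon analogous to (a). Our construction is different and uses only barriers, so it can be transplanted to any $X$. The barriers approximate mirror analogues of the special Lagrangian cylinders of Solomon-Yuval \cite{SY}, in a radial ansatz like that of \cite{JS}.

Section~\ref{sec:back} sets up the equations and proves a comparison principle and the conservation law. Theorem~\ref{thm:fail} is proved in Section~\ref{sec:fail}. Sections~\ref{sec:C11} and~\ref{sec:metric} prove Theorem~\ref{thm:pos}, and Theorem~\ref{thm:main} follows.

\section{Background}\label{sec:back}

Using $\omega$-unitary frames we view real $(1,1)$ forms as Hermitian matrices. If $A$ has eigenvalues $\lambda_i$, set
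\[
\Theta(A)=\sum_i\arctan\lambda_i,\qquad m(A)=\Re\left(e^{-\mn\hat\theta}\det(I+\mn A)\right),
\]
so that $\mu_\phi=m(\alpha_\phi)\omega^n$. The lift of $\hat\theta$ is characterized by the fact that $\phi\in\cH$ exactly when $\alpha_\phi$ takes values in
\[
\cO=\{A:|\Theta(A)-\hat\theta|<\tfrac\pi2\};
\]
see \cite[Section 2]{CCL}. The mass $\cV=\int_X\mu_\phi>0$ is independent of $\phi$.

For a function $\phi$ on $X\times[0,1]$, write $p=\de\dot\phi$ and
\[
M[\phi]=\begin{pmatrix}\ddot\phi&p^*\\ p&\alpha_\phi\end{pmatrix},\qquad
S[\phi]=\alpha_\phi-\frac{pp^*}{\ddot\phi}\quad(\ddot\phi\neq0).
\]
Since $m$ is affine in rank one directions, the polynomial
\[
\cP(M)=\Im\left(e^{-\mn\hat\theta}\det(\diag(0,I)+\mn M)\right)
\]
satisfies
\begin{equation}\label{eq:P}
\cP(M[\phi])=\ddot\phi\,m(\alpha_\phi)-Dm_{\alpha_\phi}(pp^*)=\ddot\phi\,m(S[\phi]).
\end{equation}
We use the following result, which holds in every phase.

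\begin{theorem}[{\cite[Theorem 1.2 and Section 4]{CCL}}]\label{thm:curv}
$\cH$ has a Levi-Civita connection with non-positive sectional curvature. The acceleration of a path is $\nabla_t\dot\phi=\cP(M[\phi])/m(\alpha_\phi)$.
\end{theorem}

Let $\Theta_\epsilon(M)$ be the sum of the arctangents of the eigenvalues of $M$ with respect to $\diag(4\epsilon^2e^{-2t},I)$. The \emph{$\epsilon$-geodesics} of \cite{CY,CCL} are the solutions of $\Theta_\epsilon(M[\phi])=\hat\theta$. They satisfy
\begin{equation}\label{eq:eps}
\cP(M[\phi])\,\omega^n=-4\epsilon^2e^{-2t}\Im\left(e^{-\mn\hat\theta}(\omega+\mn\alpha_\phi)^n\right).
\end{equation}
Where $\ddot\phi\neq0$, the functions $\Theta_\epsilon$ converge locally uniformly as $\epsilon\to0$ to
\[
\Theta_0(M[\phi])=\tfrac\pi2\operatorname{sgn}\ddot\phi+\Theta(S[\phi]).
\]
Each $\Theta_\epsilon$, $\epsilon\geq0$, is nondecreasing in $M$. The next definition is the viscosity formulation of \cite{RS,Jac}.

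\begin{definition}\label{def:weak}
A continuous function $\phi$ on $X\times[0,1]$ is a \emph{weak geodesic} if the following holds. Whenever a $C^2$ function $\psi$ touches $\phi$ from above (respectively below) at an interior point where $\ddot\psi\neq0$, we have $\Theta_0(M[\psi])\geq\hat\theta$ (respectively $\leq\hat\theta$) at that point.
\end{definition}

Uniform limits of $\epsilon$-geodesics are weak geodesics, by the usual stability of viscosity solutions. Adding $ct$ preserves both notions.

\begin{lemma}\label{lem:comp}
Let $\phi$ be a weak geodesic from $\phi_0\in\cH$ to $\phi_1\in\cH$, and let $w\in\cH$. Then $f(t)=\max_X(\phi(t)-w)$ is convex and $\min_X(\phi(t)-w)$ is concave. Consequently $|v_j|\leq\sup|\phi_1-\phi_0|$, and
\begin{equation}\label{eq:slopes}
\begin{aligned}
v_0&\leq2\left(f(\tfrac12)-f(0)\right)&&\text{wherever $\phi_0-w$ is maximal},\\
v_1&\geq2\left(f(1)-f(\tfrac12)\right)&&\text{wherever $\phi_1-w$ is maximal}.
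\end{aligned}
\end{equation}
For a $C^2$ $\epsilon$-geodesic the same holds up to errors $O(\epsilon^2)$, uniformly for $w$ in a compact subset of $\cH$.
\end{lemma}

\begin{proof}
Suppose $f+bt^2$ is not convex, where $b>0$. Then for some affine $l$, the function $\psi=w+l(t)-bt^2$ touches $\phi$ from above at an interior point. But
\[
\Theta_\epsilon(M[\psi])=\Theta(\alpha_w)-\arctan\frac{be^{2t}}{2\epsilon^2}
\]
is less than $\hat\theta$ if $\epsilon=0$, or if $b\geq C\epsilon^2$. This proves the statement about $f$, and the minimum is treated in the same way. Now \eqref{eq:slopes} is immediate, and the bound on $v_j$ follows by taking $w=\phi_j$.
\end{proof}

\begin{lemma}\label{lem:cons}
Let $\phi$ be a weak geodesic in $W^{2,n+1}(X\times(0,1))$, or a $C^2$ $\epsilon$-geodesic, with endpoints in $\cH$. Then $\int_Xv_0\mu_{\phi_0}=\int_Xv_1\mu_{\phi_1}$.
\end{lemma}

\begin{proof}
For any smooth $\phi$, integration by parts on $X$ gives
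\begin{equation}\label{eq:cons}
\int_X\dot\phi(1)\mu_{\phi_1}-\int_X\dot\phi(0)\mu_{\phi_0}=\int_0^1\!\!\int_X\cP(M[\phi])\,\omega^n\,dt .
\end{equation}
If $\phi\in W^{2,n+1}$, extend $\phi-(1-t)\phi_0-t\phi_1$ by odd reflection in $t$ and mollify. This approximates $\phi$ in $W^{2,n+1}$ by smooth functions with the same endpoints. As $\deg\cP\leq n+1$, \eqref{eq:cons} persists. The traces of $\dot\phi$ equal $v_0,v_1$ almost everywhere, because $\phi$ is $C^1$ on almost every segment $\{q\}\times[0,1]$. For an $\epsilon$-geodesic the right side of \eqref{eq:cons} vanishes by \eqref{eq:eps} and the definition of $\hat\theta$.

It remains to show that $\cP(M[\phi])=0$ almost everywhere for a weak geodesic. Since $n+1>\frac12(2n+1)$, $\phi$ has a second order Taylor expansion at almost every point \cite{CZ}. At such a point $M=M[\phi]$ satisfies $\Theta_0(M-\delta I)\leq\hat\theta\leq\Theta_0(M+\delta I)$ for all small $\delta>0$. By the intermediate value theorem there are $\delta_\epsilon\in[-\delta,\delta]$ with $\Theta_\epsilon(M+\delta_\epsilon I)\to\hat\theta$. Now $\Theta_\epsilon(N)$ is an argument of $\det(\diag(4\epsilon^2e^{-2t},I)+\mn N)$. Hence $\cP(M+\delta'I)=0$ for some $|\delta'|\leq\delta$. Let $\delta\to0$.
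\end{proof}

\section{Geodesics below the hypercritical range}\label{sec:fail}

In this section $|\hat\theta|<(n-1)\frac\pi2$, and we put $\theta=\hat\theta/(n-1)\in(-\frac\pi2,\frac\pi2)$.

\subsection{A two-dimensional model}
For a $2\times2$ Hermitian matrix $B$, define the $n\times n$ matrix
\[
A(B)=\tan\theta\,I+\sec\theta\,\diag(B,0).
\]
If $B$ has eigenvalues $\beta_1,\beta_2$, then
\[
e^{-\mn\hat\theta}\det(I+\mn A(B))=\sec^n\theta\;e^{-\mn\theta}(e^{\mn\theta}+\mn\beta_1)(e^{\mn\theta}+\mn\beta_2).
\]
Taking real parts,
\begin{equation}\label{eq:model}
m(A(B))=\sec^{n-1}\theta\,(1-\det B).
\end{equation}
We have $\Theta(A(0))=\hat\theta+\theta$, and $\{\det B<1\}$ is star-shaped about $0$. So $A(B)\in\cO$ whenever $\det B<1$.

The first step is to move $\varphi$ to this model at one point. This is an instance of local flexibility for open differential relations \cite{BH}.

\begin{lemma}\label{lem:jet}
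Let $\varphi\in\cH$ and $o\in X$. There is $\phi_*$ in the component of $\varphi$, arbitrarily $C^1$ close to $\varphi$ and equal to it outside any given neighborhood of $o$, with $\alpha_{\phi_*}(o)=A(0)$.
\end{lemma}

\begin{proof}
The eigenvalue angles of matrices in $\cO$ form a convex set and $U(n)$ is connected. So there is a smooth path $A_a$, $a\in[0,1]$, in $\cO$ from $\alpha_\varphi(o)$ to $A(0)$. Take holomorphic coordinates $z$ centered and unitary at $o$. Let $\beta(z)=\beta_0(-N^{-1}\log|z|)$, where $\beta_0$ increases smoothly from $0$ to $1$ on $[1,2]$ and is constant on either side. Set
\[
\varphi_a=\varphi+\sum_{i,j}(A_{a\beta(z)}-A_0)_{i\bar j}z_i\bar z_j .
\]
The added term is supported in $\{|z|\leq e^{-N}\}$, and $|z||\nabla\beta|+|z|^2|\nabla^2\beta|=O(1/N)$. Hence $\alpha_{\varphi_a}=A_{a\beta(z)}+O(1/N)$ on that ball. For large $N$ every $\varphi_a$ lies in $\cH$, and we take $\phi_*=\varphi_1$.
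\end{proof}

Next we define radial profiles in the variable $x=|Z_1|^2+|Z_2|^2$ on $\mathbb{C}^2$. Fix smooth functions $k,\zeta$ on $[0,\infty)$ such that
\begin{itemize}
\item $k$ is nondecreasing, $k=x^2/2$ on $[0,1]$, and $k=1$ on $[2,\infty)$;
\item $\zeta$ is nonincreasing, $\zeta=1$ on $[0,5]$, and $\zeta=0$ on $[6,\infty)$.
\end{itemize}
For a smooth nondecreasing $\rho:[0,\infty)\to[0,1]$ that is constant near $0$, put
\[
y_\rho=\zeta\sqrt{x^2-\rho k},\qquad g_\rho(x)=-\int_x^\infty\frac{y_\rho(x')}{x'}\,dx' .
\]
Then $g_\rho$ is smooth and compactly supported on $\mathbb{C}^2$. Its complex Hessian has eigenvalues $y_\rho/x$ and $y_\rho'$, so
\begin{equation}\label{eq:det}
\det(\de\dbar g_\rho)=\frac{(y_\rho^2)'}{2x}\leq1 .
\end{equation}

We use two families. Constant functions $\rho\equiv r\in[0,1]$ give the barriers $g_r$. For the endpoints, let $0<\eta<\frac12$, and let $\rho_0$ be a smooth nondecreasing function on $\mathbb{R}$, equal to $0$ for $x\leq3-\eta$ and to $1$ for $x\geq3+\eta$. For $a\in[0,1]$ set
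\[
\rho_a(x)=\rho_0(x-a),\qquad G_a=g_{\rho_a},\qquad\Psi_a(r)=\max_x(G_a-g_r)\geq0 .
\]
The function $G_a$ is nonincreasing in $a$, and is independent of $a$ for $x\geq5$. The derivative $(G_a-g_r)'$ is nonnegative where $\rho_a\leq r$ and nonpositive where $\rho_a\geq r$. Therefore
\begin{equation}\label{eq:touch}
G_a(x)-g_r(x)=\Psi_a(r)\qquad\text{whenever }\rho_a(x)=r .
\end{equation}
In particular $\Psi_a(r)$ is differentiable in $a$. Since $\Psi_{a'}(r)\geq G_{a'}(x)-g_r(x)$ for all $a'$, we get
\begin{equation}\label{eq:envelope}
\de_aG_a(x)=(\de_a\Psi_a)(r)\qquad\text{whenever }\rho_a(x)=r,\ 0<a<1.
\end{equation}

Write $\bar\Psi=\frac12(\Psi_0+\Psi_1)$. By Lemma~\ref{lem:comp}, each $g_r+\bar\Psi(r)$ should bound the midpoint of a geodesic from $G_0$ to $G_1$ from above. The key observation is that the bounds for $r=0$ and $r=1$ together are strictly better than the bound for $r=\frac12$. Define the continuous function
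\[
b(r)=\inf_x\Big(g_r+\bar\Psi(r)-\min\big\{g_0+\bar\Psi(0),\;g_1+\bar\Psi(1)\big\}\Big).
\]

\begin{lemma}\label{lem:gap}
If $\eta$ is small, then $b(\frac12)>0$.
\end{lemma}

\begin{proof}
For $j=0,1$ let $h_j=g_j-g_{1/2}$ and $\bar h_j=\frac12(h_j(3)+h_j(4))$. By \eqref{eq:touch}, $\Psi_a(r)=(G_a-g_r)(3+a)+O(\eta)$. Hence
\[
-b(\tfrac12)=\sup_x\min\{h_0(x)-\bar h_0,\;h_1(x)-\bar h_1\}+O(\eta).
\]
The function $h_0$ is nondecreasing, $h_1$ is nonincreasing, and neither depends on $\eta$. So it suffices to find one point $x_*$ with $h_0(x_*)<\bar h_0$ and $h_1(x_*)<\bar h_1$.

On $[3,4]$ we have $y_r=\sqrt{x^2-r}$ and $h_0'>0$. Moreover
\[
\frac{dh_1}{dh_0}=-\frac{y_0+y_{1/2}}{y_1+y_{1/2}},\qquad
\frac{d}{dx}\log\frac{y_0+y_{1/2}}{y_1+y_{1/2}}=\frac{x}{y_{1/2}}\left(\frac1{y_0}-\frac1{y_1}\right)<0 .
\]
Thus $h_1$ is a strictly convex function of $h_0$ on $[3,4]$. At the point where $h_0=\bar h_0$ we therefore have $h_1<\bar h_1$. Take $x_*$ slightly to the left of this point.
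\end{proof}

From now on $\eta$ is fixed as in the lemma. We put $b_+=\max(b,0)$ and $b_*=\int_0^1b_+\,dr>0$.

\subsection{Proof of Theorem \ref{thm:fail}}
Let $o$ be the center of the given ball, take $\phi_*$ from Lemma~\ref{lem:jet}, and use coordinates $z$ centered and unitary at $o$. We choose four parameters in this order: first $s<1$ close to $1$ and $\sigma>0$ small, then $R$ large, then $\ell>0$ small. The notation $o(1)$ refers to this iterated limit. Put
\[
Z=z/\ell,\qquad x=|Z_1|^2+|Z_2|^2,\qquad u=s\ell^2\sec\theta .
\]
Let $\chi,\tilde\chi$ be cutoff functions of $|Z|/R$ with values in $[0,1]$, such that
\begin{itemize}
\item $\tilde\chi=1$ for $|Z|\leq R$ and $\tilde\chi=0$ for $|Z|\geq(1+\sigma)R$;
\item $\chi=1$ for $|Z|\leq(1+\sigma)R$ and $\chi=0$ for $|Z|\geq(1+2\sigma)R$.
\end{itemize}
For $a,r\in[0,1]$ define functions on $X$ by
\[
\phi_a=\phi_*+u\chi G_a,\qquad w_r=\phi_*+u\chi g_r,\qquad\tilde w_r=w_r+u\,b_+(r)(1-\tilde\chi).
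\]
Let $\phi$ be any one of them, with profile $g$. On $\{|Z|\leq2R\}$,
\begin{equation}\label{eq:hess}
\alpha_\phi=A(s\chi\,\de\dbar g)+O(C_\sigma/R)+O(\ell R),
\end{equation}
and elsewhere $\alpha_\phi=\alpha_{\phi_*}$. By \eqref{eq:det}, the main term stays in a compact subset of $\cO$ that depends only on $s$. So all these functions belong to $\cH$. The same applies to the segment from $\phi_*$ to $\phi_0$. Thus $\phi_0,\phi_1$ lie in the component of $\varphi$, and they have the required support and size.

\medskip
\noindent\emph{Step 1: pointwise bounds.} Let $\phi$ be a weak geodesic from $\phi_0$ to $\phi_1$. Since $\Psi_j\geq0$, we have $\max_X(\phi_j-w_r)=u\Psi_j(r)$ for $j=0,1$. Lemma~\ref{lem:comp} gives
\begin{equation}\label{eq:mid}
\phi(\tfrac12)\leq w_r+u\bar\Psi(r)\qquad\text{for all }r\in[0,1].
\end{equation}
On $\{\chi=1\}$, the cases $r=0,1$ and the definition of $b$ improve this to $\phi(\frac12)\leq w_r+u(\bar\Psi-b_+)(r)$. On $\{\chi<1\}$ we have $\tilde w_r=w_r+ub_+(r)$. As $\tilde w_r\geq w_r$ everywhere, we conclude that
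\[
\max_X\left(\phi(\tfrac12)-\tilde w_r\right)\leq u(\bar\Psi-b_+)(r).
\]
By \eqref{eq:touch}, $\phi_j-\tilde w_r$ attains its maximum $u\Psi_j(r)$ at every point with $|Z|\leq R$ and $\rho_j(x)=r$. So \eqref{eq:slopes} yields, on $\{|Z|\leq R\}$,
\begin{equation}\label{eq:v}
v_0\leq u(\Psi_1-\Psi_0-2b_+)(\rho_0(x)),\qquad v_1\geq u(\Psi_1-\Psi_0+2b_+)(\rho_1(x)).
\end{equation}
Let $E=\{x\leq5,\ |Z|\leq(1+2\sigma)R\}$. We have $\phi_1\leq\phi_0$, and $\phi_a$ is independent of $a$ outside $E$. Lemma~\ref{lem:comp} with $w=\phi_0$ gives
\begin{equation}\label{eq:off}
v_0\leq0\leq v_1\quad\text{on }X\setminus E.
\end{equation}
The same lemma gives $|v_j|\leq Cu$ on $X$, with $C$ independent of the four parameters.

\medskip
\noindent\emph{Step 2: integration.} For $x\leq5$ we have $y_{\rho_a}^2=x^2-\rho_a$. The radial volume element of $\mathbb{C}^2$ is a constant times $x\,dx$, and
\[
\left(1-s^2\det(\de\dbar G_a)\right)x\,dx=(1-s^2)x\,dx+\tfrac12s^2\,d\rho_a .
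\]
If $n=2$ then $E\subset\{|Z|\leq R\}$. If $n>2$, the part of $E$ outside $\{|Z|\leq R\}$ has relative volume $O(\sigma+1/R)$. Let $v$ be a function on $E$ with $|v|\leq C$, equal to $H(\rho_a(x))$ on $E\cap\{|Z|\leq R\}$. By \eqref{eq:model} and \eqref{eq:hess},
\begin{equation}\label{eq:int}
\int_Ev\,\mu_{\phi_a}=N\left(\int_0^1H(r)\,dr+o(1)\right),\qquad N=c(n,\theta)\,\ell^{2n}R^{2n-4}>0,
\end{equation}
uniformly in $a$ and $v$.

Apply this to $\de_a\phi_a/u$, using \eqref{eq:envelope}, and integrate in $a$. With $J=\int_0^1(\Psi_1-\Psi_0)\,dr$ we obtain
\[
\cC(\phi_1)-\cC(\phi_0)=uN(J+o(1)).
\]
On the other hand, \eqref{eq:v}, \eqref{eq:off} and \eqref{eq:int} give
\[
\int_Xv_0\mu_{\phi_0}\leq uN(J-2b_*+o(1)),\qquad\int_Xv_1\mu_{\phi_1}\geq uN(J+2b_*+o(1)).
\]
We now fix the parameters so that all three errors are less than $b_*/2$ in absolute value. This proves (a), with both gaps at least $uNb_*$.

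\medskip
\noindent\emph{Step 3: consequences.} For (b) we may take $c=0$, after subtracting $ct$. The first assertion follows from (a) and Lemma~\ref{lem:cons}. For a $C^2$ $\epsilon$-geodesic, the inequalities of Step 1 hold up to $O(\epsilon^2)$. So (a) still holds for small $\epsilon$, again contradicting Lemma~\ref{lem:cons}.

For (c), put $D=\cC(\phi_1)-\cC(\phi_0)$. By the Cauchy-Schwarz inequality, any path from $\phi_0$ to $\phi_1+c$ has length at least $|D+c\cV|/\sqrt\cV$. The path $a\mapsto\phi_a+ca$ has energy $\cV c^2+2cD+O(1)$ as $c\to\infty$. Hence
\[
d(\phi_0,\phi_1+c)^2=\cV c^2+2cD+O(1).
\]
A weak geodesic between these points is $\phi+ct$, with $\phi$ as above. Its squared end speeds are $\cV c^2+2c\int_Xv_j\mu_{\phi_j}+O(1)$, uniformly in $\phi$. So (c) follows from the gaps in (a). \qed

\section{$C^{1,1}$ regularity of geodesics}\label{sec:C11}

In the rest of the paper $|\hat\theta|\geq(n-1)\frac\pi2$. Replacing $(\alpha,\phi)$ by $(-\alpha,-\phi)$ if necessary, we assume $\hat\theta\geq(n-1)\frac\pi2$.

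\subsection{Approximate geodesics}
Now $\cO=\{\Theta>\hat\theta-\frac\pi2\}$. This set is convex, because superlevel sets of $\Theta$ at levels $\geq(n-2)\frac\pi2$ are convex \cite[Lemma 2.1]{Yuan}. Define $F(A)$ by
\[
\Theta(A-F(A)I)=\hat\theta-\tfrac\pi2 .
\]
Then $F$ is smooth, concave and unitarily invariant, and $\cO=\{F>0\}$. Its derivative $(F^{i\bar j})$ is positive definite with trace $1$. By concavity, $\tr A\geq-C$ on $\cO$. At $A=\diag(\lambda_1\geq\dots\geq\lambda_n)$ we have $F^{i\bar j}=F_i\delta_{ij}$ with $F_1\leq\dots\leq F_n$. The standard formula for second derivatives of a concave symmetric function \cite{Spruck} gives, for any complex matrix $N$,
\begin{equation}\label{eq:concave}
-D^2F(N,N^*)\geq\sum_{\lambda_i<\lambda_1}\frac{F_i-F_1}{\lambda_1-\lambda_i}|N_{i\bar1}|^2 .
\end{equation}

For $\delta>0$ consider the equation
\begin{equation}\label{eq:approx}
\ddot\phi>0,\qquad\cG_\delta[\phi]:=F(S[\phi])-\frac{\delta}{\ddot\phi}=0,\qquad\phi(0)=\phi_0,\quad\phi(1)=\phi_1 .
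\end{equation}
A solution is a path in $\cH$, since $\alpha_\phi\geq S[\phi]\in\cO$. The operator $\cG_\delta$ is concave in $M[\phi]$. With $\xi=p/\ddot\phi$, its linearization is the elliptic operator
\[
Lv=F^{i\bar j}\left(v_{i\bar j}-\xi_i\dot v_{\bar j}-\bar\xi_j\dot v_i+\xi_i\bar\xi_j\ddot v\right)+\frac{\delta}{\ddot\phi^2}\ddot v .
\]
In particular the comparison principle holds.

\begin{proposition}\label{prop:est}
Suppose $F(\alpha_{\phi_j})\geq3\kappa>0$ for $j=0,1$. For $0<\delta\leq\delta_0$, equation \eqref{eq:approx} has a unique smooth solution $\phi^\delta$, which depends smoothly on the endpoints, and
\[
\|\phi^\delta\|_{C^2(X\times[0,1])}+\sup|S[\phi^\delta]|\leq C .
\]
Here $\delta_0$ and $C$ depend only on $(X,\omega)$, $\hat\theta$, $\kappa$, and bounds for $\|\alpha\|_{C^2}$ and $\|\phi_j\|_{C^4}$.
\end{proposition}

\begin{proof}
Replacing $\alpha$ by $\alpha_{\phi_0}$, we assume $\phi_0=0$. We first prove estimates for a smooth solution $\phi$. They use only that $\alpha$ is closed, not its cohomology class.

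\medskip
\noindent\emph{Step 1: equicontinuity.} Let $\uphi=t\phi_1+\frac B2t(t-1)$. For $B$ large and $\delta\leq1$ we have $\cG_\delta[\uphi]\geq2\kappa$. By concavity,
\begin{equation}\label{eq:sub}
L(\uphi-\phi)\geq2\kappa .
\end{equation}
Thus $\uphi\leq\phi\leq t\phi_1$, and convexity in $t$ gives $|\phi|+|\dot\phi|\leq C$.

Let $\phi'$ be a solution for data $(\alpha',\phi_1',\delta')$ satisfying the same bounds, at small $C^0$ distance $\varepsilon$ from $(\alpha,\phi_1,\delta)$. The function $v=(1-\eta)\phi'+\eta\uphi'$ has $\ddot v\geq\eta B$, and
\[
\cG_\delta[v]\geq2\eta\kappa-\varepsilon-\frac{\varepsilon}{\eta B}\geq0\qquad\text{for }\eta=C\sqrt\varepsilon .
\]
By comparison and symmetry,
\begin{equation}\label{eq:stab}
\sup|\phi-\phi'|\leq C\sqrt\varepsilon .
\end{equation}
The data form a totally bounded set in $C^0$, hence so do the solutions. They therefore have a common modulus of continuity $\varpi$.

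\medskip
\noindent\emph{Step 2: $|S[\phi]|\leq CK$, where $K=1+\sup|\de\phi|^2$.} Replace $t$ by the variable $\tau=\dot\phi$, and set $w=\phi-t\tau$. Then $w_\tau=-t$, $\de w=\de\phi$, $\alpha_w=S[\phi]$ and $|w|\leq C_0$. In the new variables the equation and its linearization are
\[
F(\alpha_w)+\delta w_{\tau\tau}=0,\qquad L=F^{i\bar j}\de_i\de_{\bar j}+\delta\de_\tau^2 .
\]
Concavity gives $Lw\leq-F(\alpha)\leq-3\kappa$. Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $\alpha_w$, and let $y=|\de w|^2$. Differentiating the equation once,
\begin{equation}\label{eq:grad}
Ly\geq\sum_{i,k}F_i\left(|w_{ki}|^2+|w_{k\bar i}|^2\right)-CK\geq\tfrac12\sum_iF_i\lambda_i^2-CK .
\end{equation}
Following Hou-Ma-Wu \cite{HMW}, consider
\[
Q=\log\lambda_1+h(y)+\chi(w),\qquad h(y)=-\tfrac12\log(2K-y),\quad\chi(w)=e^{\Lambda(C_0-w)} .
\]
We have $\frac1{4K}\leq h'\leq\frac1{2K}$, $h''=2h'^2$ and $\chi'\leq-\Lambda$. Also $\chi''\geq4\eta\chi'^2$, where $4\eta=e^{-2\Lambda C_0}$.

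On the boundary, $\alpha_w\leq\alpha_{\phi_j}$. So we may suppose that $Q$ has an interior maximum at which $\lambda_1\geq1$, and then $|\lambda_i|\leq C\lambda_1$. Take normal coordinates diagonalizing $\alpha_w$ there, and replace $\lambda_1$ by the smooth lower barrier $(\alpha_w)_{1\bar1}/g_{1\bar1}$. Since $\alpha_w$ is closed, $\nabla_1(\alpha_w)_{i\bar1}=\de_i\lambda_1$. Regard $\tau$ as the index $0$, with $F_0=\delta$. Differentiating the equation twice and using \eqref{eq:concave} and \eqref{eq:grad},
\[
\begin{split}
0\geq LQ\geq{}&\sum_{\lambda_i<\lambda_1}\frac{F_i-F_1}{\lambda_1-\lambda_i}\frac{|\de_i\lambda_1|^2}{\lambda_1}
+\sum_{i=0}^nF_i\left(2h'^2|y_i|^2+\chi''|w_i|^2-\frac{|\de_i\lambda_1|^2}{\lambda_1^2}\right)\\
&+\frac1{8K}\sum_{i=1}^nF_i\lambda_i^2+3\kappa\Lambda-C_1 ,
\end{split}
\]
where $C_1$ is independent of $\Lambda$. Fix $\Lambda$ with $3\kappa\Lambda\geq C_1+1$, and then $\delta_0\leq1$ with $2\delta_0\sup\chi'^2\leq1$. As $dQ=0$,
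\begin{equation}\label{eq:crit}
|\de_i\lambda_1|^2/\lambda_1^2\leq2h'^2|y_i|^2+2\chi'^2|w_i|^2 .
\end{equation}
Since $|w_\tau|\leq1$, the term $i=0$ in the second sum is at least $-1$.

If $\lambda_n\leq-\eta\lambda_1$, use \eqref{eq:crit} for every $i$. Since $F_n\geq1/n$, we get $\eta^2\lambda_1^2/(8nK)\leq CK$.

Suppose instead that $\lambda_n>-\eta\lambda_1$. For those $i\geq1$ with $F_1<\eta F_i$, the first sum cancels the fraction $1-2\eta$ of the negative term. The remaining fraction is absorbed by \eqref{eq:crit} and $\chi''\geq4\eta\chi'^2$. For the other $i\geq1$, \eqref{eq:crit} leaves an error of at most $CKF_1$. Hence $F_1\lambda_1^2/(8K)\leq CKF_1$.

In both cases $\lambda_1\leq CK$. As $h+\chi$ has bounded oscillation, the claim follows.

\medskip
\noindent\emph{Step 3: $K\leq C$.} For fixed $\tau$, extend $w$ to $X$ by $w=\min_{t\in[0,1]}(\phi(t)-t\tau)$. The minimizer is a Lipschitz function on $X$, so $w$ is $C^{1,1}$. Where the minimizer is $0$ or $1$, $w$ equals $0$ or $\phi_1-\tau$. Thus $|\Delta w|\leq CK$ almost everywhere, and $w$ has modulus of continuity $\varpi$. The gradient estimate for the Laplacian on balls of radius $rK^{-1/2}$ gives
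\[
\sqrt K\leq1+C\sqrt K\left(r^{-1}\varpi(rK^{-1/2})+r\right).
\]
Fixing $r$ small shows that $K$ is bounded. Consequently
\begin{equation}\label{eq:unif}
|S[\phi]|\leq C,\qquad(F^{i\bar j})\geq C^{-1}I,\qquad\delta/\ddot\phi\leq C .
\end{equation}

\medskip
\noindent\emph{Step 4: $\ddot\phi\leq C$.} Let $W$ be a real coordinate vector field on a coordinate ball $\{|z|\leq r\}$. Since $W\phi=Ww$, differentiating the equation for $w$ and using \eqref{eq:unif} gives $|L(W\phi)|\leq C$. For large $\Lambda$, the function $\Xi=\Lambda(\phi-\uphi)+|z|^2+t$ satisfies $L\Xi\leq-1$, by \eqref{eq:sub}. On the boundary of $\{|z|\leq r\}\times[0,1]$ we have $|W\phi|\leq C\Xi$, so the same kind of bound holds inside. At $z=0$ it reads $|W\phi|\leq Ct$. Thus $|p|\leq C$ at $t=0$. The same argument with $W(\phi-\phi_1)$ and $1-t$ applies at $t=1$.

On the boundary, $\delta/\ddot\phi=F(S[\phi])\geq3\kappa-|p|^2/\ddot\phi$, so $\ddot\phi\leq C$ there. By concavity $L\ddot\phi\geq0$, so $\ddot\phi\leq C$ everywhere.

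\medskip
\noindent\emph{Step 5: the real Hessian.} Let $\nabla^2$ denote the real Hessian on $X$. By Step 4, $|p|\leq C|\xi|$ and $|\nabla^2\phi|\leq|\nabla^2w|+C|\xi|^2$. Suppose that
\[
T=\nabla^2\phi(W,W)+|\de\phi|^2+\Lambda(t^2+\uphi-\phi),
\]
as a function of $t$ and of the unit vector $W\in TX$, has a maximum with $0<t<1$. Extend $W$ by radial parallel transport in $X$. Differentiate \eqref{eq:approx} twice in the direction $W$, use concavity, and commute derivatives. The commutators are $O(1+|\nabla^2\phi|)$ in the spatial block of $M$ and $O(|p|)$ in the mixed entries. The corresponding coefficients of $L$ are $O(1)$ and $O(|\xi|)$. Hence
\[
L\left(\nabla^2\phi(W,W)\right)\geq-C\left(1+|\nabla^2w|+|\xi|^2\right).
\]
By \eqref{eq:grad} and \eqref{eq:unif}, $L|\de\phi|^2\geq C^{-1}|\nabla^2w|^2-C$ and $L(t^2)\geq C^{-1}|\xi|^2$. Together with \eqref{eq:sub}, this gives $LT>0$ for large $\Lambda$, a contradiction. So $\nabla^2\phi\leq C$. Since $\tr\alpha_\phi\geq-C$, we obtain $|\nabla^2\phi|\leq C$. Finally $|p|^2=\ddot\phi\tr(\alpha_\phi-S[\phi])\leq C$.

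\medskip
\noindent\emph{Step 6: existence.} Choose $b$ with $F(bI)\geq3\kappa$, and consider the data $((1-s)b\omega+s\alpha,\ s\phi_1)$ for $s\in[0,1]$. They satisfy the hypotheses uniformly. At $s=0$ the solution is $\delta t(t-1)/(2F(bI))$. Openness in $s$ and smooth dependence on the data follow from the invertibility of $L$. For fixed $\delta$, the $C^2$ bound and \eqref{eq:unif} make the concave equation uniformly elliptic. The Evans-Krylov estimates up to the boundary \cite[Chapter 17]{GT} and Schauder theory give closedness.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{prop:limit}
As $\delta\to0$, $\phi^\delta$ converges in $C^1$ to a $C^{1,1}$ function $\phi$, which is the unique weak geodesic from $\phi_0$ to $\phi_1$.
\end{proposition}

\begin{proof}
Convergence follows from \eqref{eq:stab} and the $C^2$ bound. Let $\psi$ touch $\phi$ strictly at an interior point where $\ddot\psi\neq0$. After adding small constants, $\psi$ touches $\phi^\delta$ at nearby points.

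If $\psi$ touches from above, then $\Theta_0(M[\psi])\geq\Theta_0(M[\phi^\delta])>\hat\theta$ at these points. Suppose it touches from below. If $\ddot\psi<0$, then $\Theta_0(M[\psi])<(n-1)\frac\pi2\leq\hat\theta$. If $\ddot\psi>0$, then $F(S[\psi])\leq\delta/\ddot\phi^\delta\leq\delta/\ddot\psi\to0$. So $\phi$ is a weak geodesic.

Let $\tilde\phi$ be another one. Since $\Theta_0(M[\phi^\delta])>\hat\theta$, we have $\phi^\delta\leq\tilde\phi$. Fix $0<\eta<1$, and suppose $\psi=(\phi^\delta-\eta\uphi)/(1-\eta)$ touches $\tilde\phi$ from above at an interior point, after adding a constant. Adding an arbitrarily small multiple of $(t-t_0)^2$, we may assume $\ddot\psi\neq0$. Then $\Theta_0(M[\psi])\geq\hat\theta$ forces $\ddot\psi>0$ and $F(S[\psi])\geq0$. Concavity gives $\delta=\ddot\phi^\delta F(S[\phi^\delta])\geq2\eta^2\kappa B$, which is false for small $\delta$. Hence $(1-\eta)\tilde\phi+\eta\uphi\leq\phi^\delta$. Let $\delta\to0$ and then $\eta\to0$.
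\end{proof}

\section{Metric structure and completion of $\cH$}\label{sec: metric structure}\label{sec:metric}

We adapt the arguments of \cite{Chen,CC,CCL} to the paths $\phi^\delta$. Let $e=\nabla_t\dot\phi^\delta$ and $S=S[\phi^\delta]$. The matrix $S$ is bounded and $m(S-F(S)I)=0$, so $0<m(S)\leq CF(S)=C\delta/\ddot\phi^\delta$. By \eqref{eq:P},
\begin{equation}\label{eq:acc}
0\leq e\,\mu_{\phi^\delta}\leq C\delta\,\omega^n .
\end{equation}
Thus $\big|\frac d{dt}\|\dot\phi^\delta\|^2\big|\leq C\delta$. It follows that $\|\dot\phi^\delta(t)\|$ converges, uniformly in $t$, to
\[
\varrho(\phi_0,\phi_1):=\|v_0\|_{\phi_0}=\|v_1\|_{\phi_1}.
\]

Given $\phi_0\in\cH$ and a smooth path $\gamma(s)$ in $\cH$, let $\phi(s,\cdot)$ solve \eqref{eq:approx} from $\phi_0$ to $\gamma(s)$. Put
\[
T=\phi_t,\qquad Y=\phi_s,\qquad\cE(s)=\int_0^1\|T\|^2dt .
\]
We have $LY=0$, and $L\phi_{ss}\geq0$ by concavity. The maximum principle gives
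\begin{equation}\label{eq:Y}
|Y|\leq C_\gamma,\qquad\phi_{ss}\leq C_\gamma ,
\end{equation}
where $C_\gamma$ denotes a constant that may depend on $\gamma$ and $\phi_0$, but not on $\delta$.

\begin{proposition}\label{prop:dist}
We have $d=\varrho$. This function is a metric, and it is $C^1$ off the diagonal.
\end{proposition}

\begin{proof}
The paths $\phi^\delta$ show that $d\leq\varrho$. By \eqref{eq:acc} and \eqref{eq:Y}, the first variation formula reads
\begin{equation}\label{eq:first}
\tfrac12\cE'(s)=\langle T,\gamma'\rangle|_{t=1}+O(\delta).
\end{equation}
Since $\|T\|^2\leq\cE+C_\gamma\delta$ at $t=1$, we get $\frac d{ds}\sqrt{\cE+C_\gamma\delta}\leq\|\gamma'\|+O(\sqrt\delta)$. Take $\gamma$ from $\phi_0$ to $\phi_1$, integrate, and let $\delta\to0$. As $\varrho(\phi_0,\phi_0)=0$ by Lemma~\ref{lem:comp}, $\varrho(\phi_0,\phi_1)$ is at most the length of $\gamma$. So $d=\varrho$.

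The geodesic is convex in $t$, so $v_0\leq\phi_1-\phi_0\leq v_1$. If $d(\phi_0,\phi_1)=0$, then $v_0=v_1=0$ and $\phi_0=\phi_1$. Finally, \eqref{eq:first} gives in the limit $\frac d{ds}d(\phi_0,\gamma(s))^2=2\langle v_1,\gamma'\rangle$. By \eqref{eq:stab} and the $C^{1,1}$ bound, $v_1$ depends continuously on the endpoints.
\end{proof}

\begin{proposition}\label{prop:cat}
The completion $\widetilde\cH$ of $(\cH,d)$ is a ${\rm CAT}(0)$ space.
\end{proposition}

\begin{proof}
By the Bruhat-Tits criterion \cite[Section 2]{Sturm}, it suffices to find, for all $P,Q\in\widetilde\cH$, a point $O\in\widetilde\cH$ such that
\begin{equation}\label{eq:CN}
d(R,O)^2\leq\tfrac12d(R,P)^2+\tfrac12d(R,Q)^2-\tfrac14d(P,Q)^2\qquad\text{for all }R\in\widetilde\cH .
\end{equation}

First let $P,Q,R\in\cH$. Let $\gamma=\gamma^\eta$ solve \eqref{eq:approx} from $P$ to $Q$ with parameter $\eta$, and form the family above with $\phi_0=R$. By Theorem~\ref{thm:curv}, the second variation formula gives
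\[
\tfrac12\cE''\geq\int_0^1\|\nabla_tY\|^2dt-\int_0^1\langle e,\nabla_sY\rangle dt+\langle T,\nabla_s\gamma'\rangle|_{t=1}.
\]
The first term is at least $\|\gamma'\|^2$, because $Y=0$ at $t=0$.

For the second term, note that $Dm\geq0$ on $\cO$. Indeed, $\de m/\de\lambda_i$ is a positive multiple of $\sin(\hat\theta-\sum_{j\neq i}\arctan\lambda_j)$, and this angle lies in $(0,\pi)$. So $\nabla_sY\leq\phi_{ss}\leq C_\gamma$, and \eqref{eq:acc} gives $\langle e,\nabla_sY\rangle\leq C_\gamma\delta$.

For the third term, convexity in $t$ gives $T\geq\gamma(s)-R\geq-C$ at $t=1$, with $C$ independent of $\eta$ and $\delta$. By \eqref{eq:acc} applied to $\gamma$, this term is at least $-C\eta$. Altogether,
\[
\tfrac12\cE''\geq d(P,Q)^2-C_\gamma\delta-o(1)\qquad\text{as }\eta\to0 .
\]
Letting $\delta\to0$, we obtain \eqref{eq:CN} with $\gamma^\eta(\frac12)$ in place of $O$, up to an error that vanishes as $\eta\to0$. Since $\cH$ is convex, linear paths show that $d(\phi,\phi')\leq\sqrt\cV\sup|\phi-\phi'|$. Hence $\gamma^\eta(\frac12)$ converges in $\widetilde\cH$. Its limit $O$ satisfies \eqref{eq:CN} for all $R\in\cH$, and so for all $R\in\widetilde\cH$. Taking $R=P$ and $R=Q$ shows that $O$ is a midpoint.

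For general $P,Q$, choose $P_j\to P$ and $Q_j\to Q$ in $\cH$, with midpoints $O_j$ as above. Applying \eqref{eq:CN} to $P_j,Q_j$ with $R=O_k$ shows that $d(O_j,O_k)\to0$. The limit of the $O_j$ satisfies \eqref{eq:CN}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pos} and \ref{thm:main}]
Propositions~\ref{prop:limit}, \ref{prop:dist} and \ref{prop:cat} prove Theorem~\ref{thm:pos}. Hence (i) implies (ii), (iii) and (iv). If (i) fails, then Theorem~\ref{thm:fail}(b) rules out (ii) and (iii), and Theorem~\ref{thm:fail}(c) rules out (iv).
\end{proof}

\end{document}
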